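\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\mr}{\mu_{\rm r}}
\newcommand{\me}{\mu_{\rm e}}

\title{Alternation of Stable and Chaotic Dripping\\ in the Potential Model of a Faucet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The return map of the potential model of a dripping faucet is calculated in closed form for weak damping, over a range of the flow rate $Q$ whose ends have an arbitrarily large ratio. From this map we prove that stable and chaotic states alternate throughout the range. The stable states occupy a fraction of order $(\log Q)^{-2}$ of the flow rates. Each ends in a tangent bifurcation, toward which the dripping interval rises. The intervals at successive transitions differ by an explicit amount, which is nearly the period corresponding to the mean vibration frequency of the growing drop.
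\end{abstract}

{\footnotesize
\textsf{KEYWORDS:}\ \textsf{leaky faucet, chaos, return map, separatrix crossing}
}

\section{Introduction}

Experiments beginning with those of Shaw~\cite{shaw} have established that the intervals $T_n$ between drips can be chaotic. Sartorelli, Gon\c{c}alves, and Pinto~\cite{sgp} identified a tangent bifurcation among the transitions. Katsuyama and Nagata~\cite{kn} varied the flow rate $Q$ by a factor of ten and counted 43 alternations of a stable state and a chaotic state. The interval rose with $Q$ in each stable state. Its values at the transition points had a constant decrement of $48.5\pm4.0$~ms and were fitted by $Q^{-0.92}$. These authors held the vibration of the hanging drop responsible, and left its quantitative analysis open.

The theory has since advanced mainly by computation. Fuchikami, Ishioka, and Kiyono~\cite{fik} and Ambravaneswaran, Phillips, and Basaran~\cite{apb} simulated long sequences of drops. Kiyono and Fuchikami~\cite{kf} reproduced the alternation with a mass-spring model, labelled each repetition by the number $N$ of vibrations per drop, and fitted a linear law in $N$ to the intervals. Austin~\cite{austin} had earlier attributed such repetitions to a feedback in the phase of the vibration. Kiyono, Katsuyama, Masunaga, and Fuchikami~\cite{kkmf} reduced the fluid dynamics to the motion of a particle in a potential with a valley and a ridge, and noted that a vibrating drop generally crosses the ridge before reaching the critical mass. Coullet, Mahadevan, and Riera~\cite{cmr} arrived at a closely related model.

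In these studies the alternation and its laws are read from computed diagrams or explained qualitatively. To our knowledge they have not been derived from an equation of motion. Here we prove them for the model of ref.~\cite{kkmf}, with any potential of the shape described there (Theorem~\ref{main}). We also obtain formulas for the number and the width of the stable states, for the decrement, and for the point at which the interval begins to rise.

Our tool is a formula for the return map (Theorem~\ref{map}). The description of a ridge crossing by a fractional phase, and the summation of the periods into a Gamma function, come from the theory of separatrix crossing~\cite{cet,nei,cs,no}. Neishtadt, Sidorenko, and Treschev~\cite{nst} used that theory to find stable periodic motions of Hamiltonian systems. We need such a formula with damping and with several derivatives in both the state and the flow rate, so we derive it in full.

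\section{Model}

The hanging drop has mass $m$ and center of mass $z$, measured downward. Its density is one. It obeys~\cite{kkmf}
\begin{equation}
m\ddot z+(\gamma+Q)\dot z=F(z,m),\qquad \dot m=Q, \label{model}
\end{equation}
where $\gamma$ is the damping constant and $F$ is the force of gravity and surface tension. The breakup is treated as in ref.~\cite{kf}. When $z$ reaches $z_{\rm b}$ with mass $M$, the motion restarts from $(z,\dot z,m)=(z_0,0,R(M))$. The masses at successive breakups then satisfy
\begin{equation}
M_{n+1}=f(M_n),\qquad QT_n=M_{n+1}-R(M_n), \label{interval}
\end{equation}
which defines the return map $f$.

We take the critical mass as the unit of mass and put $m_0=R(1)$. The functions $F$ and $R$ are smooth, with $0<m_0<1$ and $0<R'(1)<1$. We assume the following shape of the potential.
\begin{enumerate}
\item For $m<1$, down to slightly below $m_0$, the force has two zeros $z_-<z_+<z_{\rm b}$: a valley with $F_z<0$ and a ridge with $F_z>0$. It is positive on $(z_+,z_{\rm b}]$. For $\gamma=Q=0$ the ridge has a homoclinic loop, filled with closed orbits around the valley.
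\item The two zeros merge at $m=1$, at a point where $F_m>0$ and $F_{zz}>0$.
\item For $m=m_0$ the point $(z_0,0)$ lies inside the loop, and $z_0\ne z_-$.
\end{enumerate}
An example is $F=z^2+m-1$, $z_0=0$, $z_{\rm b}=2$, $R(M)=M/4$. The vibration frequency, its mean, and the escape rate from the ridge are
\[
\omega(m)=\sqrt{-F_z(z_-,m)/m},\quad
\bar\omega=\frac1{1-m_0}\int_{m_0}^1\omega\,dm,\quad
\lambda(m)=\sqrt{F_z(z_+,m)/m}.
\]

We introduce the reduced damping $\sigma=\gamma/Q$, and the variables $\mu=\log m$, $p=m\dot z$, $d\tau=dt/m$. Equation (\ref{model}) becomes
\begin{equation}
\frac{dz}{d\tau}=p,\qquad \frac{dp}{d\tau}=mF-\sigma Qp,\qquad \frac{d\mu}{d\tau}=Q. \label{tau}
\end{equation}
For $Q=0$ the energy $H=p^2/2-\int_{z_+}^z mF\,dz$ is conserved, and the ridge has the eigenvalues $\pm\Lambda$ with $\Lambda=m\lambda$. Let $a(H,\mu)$ be the area inside a closed orbit, $P=a_H$ its period, and $S(\mu)=a(0,\mu)$ the area of the loop. We write $\nu(a,\mu)=1/P$.

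To first order in $Q$, one turn adds $QP$ to $\mu$ and $QW$ to $H$, where
\[
W=\oint(H_\mu-\sigma p^2)\,d\tau=-a_\mu-\sigma a .
\]
On the loop $W$ equals $\Theta=-S'-\sigma S$. We call the flow of the vector field $(W,P)$ in the plane $(H,\mu)$ the averaged flow. Along it $da/d\mu=-\sigma a$.

After a breakup at mass $M$ the averaged flow starts from $\mr=\log R(M)$, with an area $a_{\rm r}(M)>0$. It reaches the loop at the root $\me$ of
\begin{equation}
a_{\rm r}e^{-\sigma(\mu-\mr)}=S(\mu). \label{root}
\end{equation}
The mass at that moment and the time spent by the averaged flow are
\begin{equation}
\cM(M,\sigma)=e^{\me},\qquad
\cN(M,\sigma)=\int_{\mr}^{\me}\nu\bigl(a_{\rm r}e^{-\sigma(\mu-\mr)},\mu\bigr)\,d\mu. \label{MN}
\end{equation}
Let $M_*(\sigma)$ solve $\cM(M,\sigma)=M$. At $M=M_*$ we define the following functions of $\sigma$:
\begin{gather*}
V_*=M_*-R(M_*),\qquad \cN_*=\cN,\qquad r=R',\qquad \rho=\partial_M\cM,\\
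\kappa=-\partial_M\cN,\qquad K=\frac{\kappa}{\lambda(M_*)},\qquad
\Delta=\frac{(\sigma V_*)'}{(\sigma\cN_*)'} .
\end{gather*}

\begin{lemma}\label{avg}
For large $\sigma$ and $M$ in a fixed neighborhood of $1$, eq.~(\ref{root}) has a unique root in $(\mr,0)$, and $\Theta>0$ there. The point $M_*$ exists and is unique in that neighborhood. As $\sigma\to\infty$,
\begin{gather*}
M_*\to1,\qquad \rho\to0,\qquad \kappa\to\frac{R'(1)\,\omega(m_0)}{2\pi},\\
(\sigma\cN_*)'=\frac{(1-m_0)\bar\omega}{2\pi}+O(\sigma^{-2}),\qquad
\Delta=\frac{2\pi}{\bar\omega}+O(\sigma^{-2}).
\end{gather*}
\end{lemma}

\begin{proof}
Near the merging point, measure $z$ in units of $|\mu|^{1/2}$ and $\tau$ in units of $|\mu|^{-1/4}$. The potential becomes a smooth function of $|\mu|^{1/2}$ which tends to a cubic well. Hence, with $\alpha=a/S$,
\[
S=|\mu|^{5/4}\hat S(|\mu|^{1/2}),\qquad \nu=|\mu|^{1/4}\hat\nu(\alpha,|\mu|^{1/2}),
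\]
where $\hat S$ is smooth and positive. The logarithmic growth of the period near a loop, eq.~(\ref{WP}) below, gives the integrable bound $|\hat\nu_\alpha|\le C(1-\alpha)^{-1}[\log(2/(1-\alpha))]^{-2}$.

Along the averaged flow $d\log\alpha/d\mu=-\sigma-S'/S=\Theta/S$. The function $-S'/S$ increases like $5/(4|\mu|)$ near $\mu=0$ and is bounded elsewhere. For large $\sigma$, therefore, $\alpha$ first decreases from a value below one and then increases to infinity. This gives one root, with $\Theta>0$. By (\ref{root}) and implicit differentiation, $\me$ and its first derivatives are exponentially small in $\sigma$. Thus $\cM$ is a contraction, and $M_*-1$, $M_*'$, $\rho$ and $(\sigma V_*)'-(1-m_0)$ are exponentially small.

Next consider the integral of $\nu(a,\mu)-\nu(0,\mu)$ over $(\mr/2,0)$, with $\nu=0$ beyond the loop. This integral and its first derivatives in $M$ and $\sigma$ are exponentially small. Indeed, where $\alpha\le1/2$, both $|\nu(a,\mu)-\nu(0,\mu)|$ and $|a\nu_a|$ are at most $C\min(1,e^{-\sigma|\mr|/2}|\mu|^{-5/4})$. Where $\alpha\ge1/2$, $|\mu|$ is exponentially small and $d\mu\le C|\mu|\,d\alpha$, so that the bound on $\hat\nu_\alpha$ applies. Up to these terms,
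\[
\cN=\int_{R(M)}^1\frac{\omega\,dm}{2\pi}
+\frac1\sigma\int_0^{\sigma|\mr|/2}\Bigl[\nu\Bigl(a_{\rm r}e^{-y},\mr+\frac y\sigma\Bigr)-\nu\Bigl(0,\mr+\frac y\sigma\Bigr)\Bigr]dy .
\]
The bracket and its derivatives are $O(e^{-y})$. The last term is thus $c_1(M)/\sigma+O(\sigma^{-2})$, and this expansion may be differentiated by $\partial_M$ and $\sigma\partial_\sigma$. The term $c_1/\sigma$ drops out of $(\sigma\cN_*)'$, and the lemma follows.
\end{proof}

Choose $\sigma_0$ so that, for $\sigma\ge\sigma_0$, the lemma applies, $|\rho|<1/8$, $0<r<1$, and $\kappa$, $(\sigma\cN_*)'$ and $\Delta$ are positive. Fix \emph{any} $\sigma_2>\sigma_1>\sigma_0$. We study the range
\begin{equation}
\gamma/\sigma_2\le Q\le\gamma/\sigma_1,\qquad |M-M_*(\sigma)|\le\delta \label{range}
\end{equation}
as $\gamma\to0$. The small number $\delta$ and all constants $C$ may depend on $\sigma_1$ and $\sigma_2$, but not on $\gamma$. We put $L=\log(1/Q)$.

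\section{Return Map}

One vibration is gained or lost when $M$ changes by $O(Q)$ or $Q$ changes by $O(Q^2)$. We therefore let $D$ stand for $Q\partial_M$ or $Q^2\partial_Q$, taken at fixed $\gamma$. A function of $(M,Q)$ is called \emph{slow} if it is bounded and its $D$-derivatives of orders one to four are $O(Q^{1/2})$.

\begin{theorem}\label{map}
There are slow functions $e_1,e_2$ and a smooth function $c(M,\sigma)$ with the following properties in the range (\ref{range}). Put
\[
w=\cN/Q+e_1,\qquad N=\lceil w\rceil,\qquad \xi=N-w .
\]
(i) If $L^{-2}\le\xi\le1-L^{-2}$, the drop falls after $N$ vibrations, and
\begin{gather}
f(M)=\cM+\frac{Q}{\lambda(\cM)}\Bigl[\frac L2+e_2+\Psi(\xi)+O(Q^{1/2})\Bigr], \label{f}\\
\Psi(\xi)=(L+c)\,\xi+\log\frac{\Gamma(1-\xi)}{\xi}. \label{Psi}
\end{gather}
The bound on the remainder also holds for its $D$-derivatives up to order four.

\noindent
(ii) For all other $\xi$, if $f(M)$ exists and is at most $M_*+\delta$, then $|f'(M)|\ge L^2/C$.
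\end{theorem}

We first estimate a single turn. The values of $\mu$ concerned lie in a compact interval below $0$, on which the ridge is hyperbolic. By the Morse lemma with a parameter, there are coordinates near the ridge with $H=xy$. For $Q=0$ the flow is then $A_0(x\partial_x-y\partial_y)$, with $A_0(0,0,\mu)=\Lambda$.

By Fenichel's theorem~\cite{fen}, the local stable and unstable manifolds of the ridge persist for small $Q$. They have any prescribed finite number of derivatives in the variables and in $(Q,\sigma)$, and we fix this number large. A change of $(x,y)$ of size $O(Q)$ straightens them and gives
\begin{equation}
dx/d\tau=x(A_0+QA_1),\qquad dy/d\tau=-y(A_0+QA_2) \label{fenichel}
\end{equation}
in a small box $|x|,|y|\le d$. We choose the signs so that the orbits from the valley enter at $y=d$. Those with $x<0$ return to the valley, and those with $x>0$ go on to the breakup.

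Extend the entrance $y=d$, within $p>0$, to a section $\Sigma$ across the closed orbits. Extend $I=xy$ to a coordinate $I=H+O(Q)$ on $\Sigma$. A \emph{vibration} is a return to $\Sigma$. Put $\ell=1+|\log|I||$. The symbol $O^*$ denotes a bound which also holds after repeated application of $I\partial_I$, $\partial_\mu$ and $Q\partial_Q$. For a function of $(M,Q)$ the operators are $\partial_M$ and $Q\partial_Q$.

\begin{lemma}\label{turn}
Let an orbit cross $\Sigma$ at $(I,\mu)$, with $Q\ell$ below a small constant. If $I<0$, the next crossing is at
\begin{equation}
\tilde I=I+QW+O^*(Q^2\ell^2),\qquad \tilde\mu=\mu+QP+O^*(Q^2\ell^2), \label{step}
\end{equation}
where $W$ and $P$ are evaluated at $H=I$. Near $I=0$,
\begin{equation}
W=\Theta+O^*(I\ell),\qquad P=-\Lambda^{-1}\log|I|+P_0(\mu)+O^*(I\ell). \label{WP}
\end{equation}
If $I$ is small and positive, the breakup occurs at a value $\tilde\mu$ of the same form, with another smooth $P_0$. For $I=O(Q)$ we also have
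\begin{equation}
Q/C\le -I\partial_I\tilde\mu\le CQ,\qquad \partial_\mu\tilde\mu=1+O(Q\ell), \label{long1}
\end{equation}
and, when $I<0$,
\begin{equation}
\tilde I=I+Q\Theta+O(Q^2\ell),\qquad |d\tilde I|\le C(|dI|+Q|d\mu|+Q|d\tilde\mu|). \label{long2}
\end{equation}
\end{lemma}

\begin{proof}
For $I$ away from zero, (\ref{step}) expresses the smooth dependence on $Q$. In the box put $J=\log|xy|$ and $Y=\log y$. Equation (\ref{fenichel}) gives
\begin{equation}
dJ/dY=QB_1,\qquad d\mu/dY=-Q/A_0+Q^2B_2. \label{box}
\end{equation}
The coefficients are smooth in $x=\pm e^{J-Y}$ and $y=e^Y$, so their derivatives in $J$, $Y$, $\mu$ and $\log Q$ are bounded. The passage ends at $J-Y=\log d$, after a $Y$-interval of length $O(\ell)$. Gronwall's inequality for (\ref{box}) and its variational equations shows that $J$ and $\mu$ change by $O^*(Q\ell)$. We may therefore freeze them in the right-hand sides and in the end point, with an error $O^*(Q^2\ell^2)$.

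Write $1/A_0=1/\Lambda+xg_1(x)+yg_2(y)+xyg_3(x,y)$, with $\mu$ suppressed. In the frozen integral the first term gives $\Lambda^{-1}\log(d^2/|I|)$. The next two give smooth functions of $\mu$ plus $O^*(I)$, and the last gives $O^*(I\ell)$. The first-order change of $I$ in the box is $Q\,O^*(I\ell)$.

The transit outside the box takes a bounded time, and changes $I$ and $\mu$ by $Q$ times smooth functions. On composing the two parts we obtain expansions of the form (\ref{step}) and (\ref{WP}). Their first-order coefficients are $W$ and $P$, since $I-H$ changes only at second order in a turn. The same composition gives (\ref{long2}) and the second part of (\ref{long1}).

It remains to vary the initial $J$. The $J$-derivative of the second right-hand side of (\ref{box}) is $O(Q|x|+Q^2)$, so $\mu$ varies at fixed $Y$ at the rate $O(Qd+Q^2\ell)$. The end point moves at the rate $1+O(Q\ell)$. Hence $I\partial_I\tilde\mu=-Q\Lambda^{-1}[1+O(d+Q\ell)]$, which completes (\ref{long1}).
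\end{proof}

\begin{proof}[Proof of Theorem \ref{map}]
\emph{A nearly conserved quantity.}
Near the averaged trajectories under study, let $s(I,\mu)$ be the time which the averaged flow needs to reach the loop, and let $U(I,\mu)$ be the value of $\mu$ on arrival. Near the loop $W>0$, and $d\mu/dI=P/W=O^*(\ell)$ is integrable in $I$ and smooth in $\mu$. Integration with (\ref{WP}) gives
\begin{equation}
I=-\Theta s+O^*(s^2\ell),\qquad P=\frac{c-\log s}{\Lambda}+O^*(s\ell^2),\qquad \mu=U-\int_0^sP\,ds. \label{flow}
\end{equation}
Here $\Theta$, $\Lambda$ and $c=\Lambda P_0-\log\Theta$ are evaluated at $U$. It also gives
\begin{equation}
s_I=O^*(1),\quad s_\mu=O^*(s),\quad U_I=O^*(\ell),\quad U_\mu=1+O^*(s\ell). \label{partial}
\end{equation}
In particular $\cN$ is smooth, and $O^*$ has the same meaning in the coordinates $(s,U)$, with $s\partial_s$ and $\partial_U$.

Let $\eta=s/Q\ge5/4$, and put
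\[
g(\eta)=\log\Gamma(\eta+1)-\eta\log\eta+\eta .
\]
Then $g(\eta)-g(\eta-1)=\int_{\eta-1}^\eta\log(\eta/t)\,dt$. By Stirling's formula $g=\frac12\log(2\pi\eta)+O(1/\eta)$, and this may be differentiated.

In a time $Q$ the averaged flow takes $(s,U)$ to $(s-Q,U)$. By (\ref{WP}) and (\ref{flow}), it adds $QW+O^*(Q^2\ell)$ to $I$ and
\[
QP+Q\Lambda^{-1}[g(\eta)-g(\eta-1)]+O^*(Q^2\ell^2)
\]
to $\mu$. The middle term, which is $O^*(Q^2/s)$, is absent from the true turn (\ref{step}). By (\ref{partial}), the true turn is therefore
\[
\tilde s=s-Q+O^*(Q^2\ell^2),\qquad
\tilde U=U-Q\Lambda^{-1}[g(\eta)-g(\eta-1)]+O^*(Q^2\ell^3).
\]
We remove the middle term by putting $\hat U=U-Qg(s/Q)/\Lambda(U)$. This change is $O^*(QL)$ and preserves the meaning of $O^*$. The variation of $1/\Lambda$ in one turn contributes only $O^*(Q^2g(\eta)/\eta)=O^*(Q^2)$. For $Z=(s,\hat U)$ we obtain
\begin{equation}
\tilde Z=Z-(Q,0)+\cE(Z),\qquad \cE=O^*(Q^2\ell^3). \label{Z}
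\end{equation}

\emph{Summation over the turns.}
Number the crossings of $\Sigma$ by $k=0,1,\dots$. The first takes place a bounded time after the breakup, so that
\[
Z_0=\Bigl(\cN,\ \log\cM-\frac{QL}{2\Lambda}\Bigr)+O^*(Q),\qquad
Z_k=Z_0-(kQ,0)+\sum_{i<k}\cE(Z_i).
\]
The second relation holds as long as $s_{k-1}\ge5Q/4$. Since $s$ falls by $Q(1+o(1))$ in each turn,
\begin{equation}
\sum_iQ^2\ell_i^3=O(Q),\qquad \sum_iQ^3\ell_i^3/s_i=O(Q^2L^4). \label{sums}
\end{equation}
The first sum shows that the orbit stays in the domain of the coordinates.

Because $k=O(1/Q)$, the $D$-derivatives of $Z_0-(kQ,0)$ of orders one to four are bounded by some $C_1Q$. Suppose that those of $Z_i$ are bounded by $2C_1Q$ for $i<k$. In the chain rule for $\cE(Z_i)$, each factor then contributes $O(Q/s_i)$, and $Q/s_i<1$. The $D$-derivatives of $\cE(Z_i)$ are thus $O(Q^3\ell_i^3/s_i)$. Their sum is $O(Q^2L^4)=o(Q)$ by (\ref{sums}), which closes the induction.

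Let $\zeta$ be a smooth function equal to $0$ below $3$ and to $1$ above $4$. The sum $E=\sum_i\zeta(s_i/Q)\cE(Z_i)$ is smooth on the whole range (\ref{range}), and $E/Q$ is slow. We define $w$ and a slow function $e$ by
\[
Z_0+E=\bigl(Qw,\ \log\cM+Q\Lambda^{-1}(e-L/2)\bigr).
\]
Then $e_1=w-\cN/Q$ is slow. For $1/2\le w-k\le3$, the sum $E$ differs from $\sum_{i<k}\cE(Z_i)$ by a bounded number of terms. Hence $Z_k=Z_0+E-(kQ,0)+O(Q^2L^3)$. Substitution in (\ref{flow}), with $\eta=w-k$, gives
\begin{align}
I_k&=-Q\Theta\,[\eta+O(QL^3)], \label{Ik}\\
\mu_k&=\log\cM+\frac Q\Lambda\Bigl[e-\frac L2+\log\Gamma(\eta+1)-(L+c)\eta+O(QL^3)\Bigr]. \label{muk}
\end{align}
Here $\Theta$, $\Lambda$ and $c$ are evaluated at $\log\cM$, and the bounds include the $D$-derivatives.

\emph{The last three passages.}
In case (i) take $k=N-2$, so that $\eta=2-\xi$. By (\ref{Ik}) and (\ref{step}), the values of $I/(Q\Theta)$ at the crossings $N-2$, $N-1$ and $N$ are $\xi-2$, $\xi-1$ and $\xi$, up to $O(QL^C)$. Only the last is positive, so the drop falls after $N$ vibrations. By Lemma~\ref{turn}, the three passages add
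\[
3L-\log(2-\xi)-\log(1-\xi)-\log\xi+(\text{a smooth function of }M,\sigma)
\]
to the bracket in (\ref{muk}). Since $\xi$ and $1-\xi$ are at least $L^{-2}$, the error and its $D$-derivatives are $O(QL^C)$. We now use $\Gamma(3-\xi)=(2-\xi)(1-\xi)\Gamma(1-\xi)$, take the exponential, and recall that $\Lambda=m\lambda$. This gives (\ref{f}).

In case (ii) let $k$ be the integer nearest to $w$, and let a prime denote $\partial_M$. Equations (\ref{Ik}) and (\ref{muk}) at the crossing $k-1$, followed by one turn, give
\[
I_k=O(QL^{-2}),\qquad I_k'=-\Theta\,\partial_M\cN+o(1)\asymp1,\qquad \mu_k'=O(L).
\]
The next passage lasts a time of order $\ell_k$. The hypothesis $f(M)\le M_*+\delta$ therefore implies $I_k\ne0$ and $Q\ell_k\le C\delta$, so Lemma~\ref{turn} applies. By (\ref{long1}), $|\tilde\mu'|\ge Q/(C|I_k|)-CL$, which is at least of order $L^2$.

If $I_k>0$, this proves (ii). If $I_k<0$, eq.~(\ref{long2}) shows that $I_{k+1}$ is positive and of order $Q$, and that $|I_{k+1}'|\le C(1+Q|\tilde\mu'|)$. A second use of (\ref{long1}) gives $(\log f)'=(1+o(1))\tilde\mu'+O(1)$, and (ii) follows.
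\end{proof}

\section{Theoretical Results}

By a \emph{stable state} we mean a fixed point of $f$ in the range (\ref{range}) whose multiplier $\chi=f'$ satisfies $|\chi|<1$. Its interval $T_n=T$ is constant.

By a \emph{chaotic state} we mean an invariant interval of $f$ in which almost every orbit is distributed according to an absolutely continuous invariant probability with positive Lyapunov exponent. On such an orbit $T_n$ is not asymptotically periodic. Otherwise $M_n$ would be so too, by (\ref{interval}) and $|R'|<1$.

\begin{theorem}\label{main}
Let $\gamma$ be small. The range $\gamma/\sigma_2\le Q\le\gamma/\sigma_1$ meets a sequence of windows $(Q_N^-,Q_N)$, with $Q_{N+1}<Q_N^-$, in which $N$ runs through
\begin{equation}
\frac{\sigma_2\cN_*(\sigma_2)-\sigma_1\cN_*(\sigma_1)}{\gamma}+O(L) \label{count}
\end{equation}
consecutive integers. The following hold uniformly in the range as $\gamma\to0$.

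\noindent
(a) A stable state exists if and only if $Q$ lies in a window. It is unique and has $N$ vibrations per drop. Its multiplier increases from $-1$ at $Q_N^-$ to $1$ at $Q_N$, where the state disappears in a tangent bifurcation. The relative width of the window is
\begin{equation}
\frac{Q_N-Q_N^-}{Q_N-Q_{N+1}}=\frac{2+o(1)}{(1-\rho)KL^2}. \label{width}
\end{equation}

\noindent
(b) Between any two successive windows, a chaotic state exists for a set of flow rates of positive Lebesgue measure.

\noindent
(c) The interval $T(Q_N)$ at the transition point satisfies
\begin{gather}
T(Q_N)=\frac{V_*}{Q_N}+\frac{1-r}{(1-\rho)\lambda(M_*)}\Bigl(\frac L2+\log L\Bigr)+O(1), \label{law}\\
T(Q_{N+1})-T(Q_N)=\Delta(\sigma)+o(1). \label{decrement}
\end{gather}
Here $\Delta(\sigma)=2\pi/\bar\omega+O(\sigma^{-2})$, by Lemma~\ref{avg}.

\noindent
(d) In each window $T$ increases with $Q$ where $\chi>\chi_*+o(1)$, and decreases where $\chi<\chi_*-o(1)$, with
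\begin{equation}
\chi_*=\frac{\kappa\Delta+(1-r)\rho}{\kappa\Delta+1-r}<1. \label{rise}
\end{equation}
In particular, the interval and the volume $QT$ both rise toward every transition point $Q_N$.

\noindent
(e) For every $Q$ in the range there are at least $KL/4$ consecutive integers such that any infinite sequence of them occurs as the numbers of vibrations of successive drops. The topological entropy is at least $\log(KL/4)$.
\end{theorem}

\begin{proof}
A stable state must fall under case (i) of Theorem~\ref{map}. Equation (\ref{f}) then gives $M-\cM=O(QL)$, so that $M=M_*+Qu$ with $u=O(L)$. We work in this region. The sign $\simeq$ means equality up to $O(Q^{1/2}L^C)$, with four derivatives. Evaluating $e_2$, $c$ and $\lambda$ at $M_*$, we put
\[
B=\frac{K(L/2+e_2)}{1-\rho},\qquad \theta(Q)=w(M_*,Q)-B,\qquad v=\theta-w(M,Q).
\]
Taylor expansion of $\cN$ and $\cM$ about $M_*$ gives $\kappa u\simeq v+B$, and turns (\ref{f}) into
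\begin{equation}
v_{n+1}\simeq\rho v_n+K\Psi(\xi_n),\qquad \xi_n=v_n-\theta \pmod 1. \label{reduced}
\end{equation}
Moreover,
\begin{equation}
\theta=\frac{\sigma\cN_*}{\gamma}+O(L),\qquad
Q^2\frac{d\theta}{dQ}\simeq-(\sigma\cN_*)',\qquad
\frac{d}{d\theta}\frac{V_*}{Q}\simeq\Delta. \label{theta}
\end{equation}
Thus $\theta$ decreases with $Q$ and can replace it as the parameter. On a bounded interval of $\theta$ we may treat $\rho$, $K$, $B$, $L$ and the other coefficients as constants, within the accuracy of $\simeq$.

(a) On the branch with $N$ vibrations we use the coordinate $\xi=N-\theta+v$. The map is
\begin{equation}
\xi_{n+1}\simeq(1-\rho)(N-\theta)+\phi(\xi_n),\qquad \phi(\xi)=\rho\xi+K\Psi(\xi). \label{branch}
\end{equation}
With $\psi=\Gamma'/\Gamma$ we have
\[
\Psi'=L+c-\psi(1-\xi)-1/\xi,\qquad \Psi''=\psi'(1-\xi)+1/\xi^2>1 .
\]
Since $\psi(1-\xi)<0$, the condition $|\phi'|\le2$ forces $\xi=O(1/L)$, and then $1/\xi=L+O(1)$. Hence $\phi$ has a single critical point $\xi_c$, and every stable state lies within $O(L^{-2})$ of it. There $\phi''=KL^2(1+O(1/L))$ and $\phi^{(j)}=O(L^j)$. Put
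\[
X=\tfrac12\phi''(\xi_c)(\xi-\xi_c),\qquad
b=\tfrac12\phi''(\xi_c)\bigl[(1-\rho)(N-\theta)+\phi(\xi_c)-\xi_c\bigr].
\]
Then (\ref{branch}) becomes
\begin{equation}
X_{n+1}=b+X_n^2+O(1/L), \label{quad}
\end{equation}
in the $C^4$ norm on any bounded set of $(X,b)$.

At a stable state $X$ is bounded, and therefore so is $b$. The fixed points of (\ref{quad}) form a curve $b=X-X^2+O(1/L)$, on which $\chi=2X+O(1/L)$. There is thus exactly one stable state for $b$ between $-3/4+o(1)$ and $1/4+o(1)$, and none otherwise. The upper end is a tangent bifurcation, and $b$ increases with $Q$.

In terms of $\theta$, the window has the width $(2+o(1))/((1-\rho)KL^2)$ and lies at
\[
\theta=N+\frac{\phi(\xi_c)-\xi_c}{1-\rho}+o(1).
\]
The fraction is $O(\log L)$, and its derivative in $\theta$ is $o(1)$. Each $N$ therefore has one window, and successive windows are $1+o(1)$ apart. With (\ref{theta}) this proves (\ref{count}) and (a).

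(b) We use Jakobson's theorem in the following form~\cite{jak,tty,ms}. Consider a $C^3$ family of unimodal maps with negative Schwarzian derivative, a nondegenerate critical point, and a repelling boundary fixed point. Suppose that at some parameter the critical orbit lands on an interior repelling fixed point, and crosses it with nonzero speed as the parameter varies. Then a set of nearby parameters of positive measure has an absolutely continuous invariant probability with positive Lyapunov exponent. This probability describes almost every orbit.

The map $X^2+b$ has the fixed points $X_\pm=(1\pm\sqrt{1-4b})/2$. Its third iterate sends $0$ to $X_-$ if $h(b)=b^2+b+X_-$ vanishes. We have $h(-1.6)>0>h(-1.5)$, and $h'=2b+1+(1-4b)^{-1/2}<-1$ between these values. So $h$ has a simple zero. At this zero $|2X_-|>1$, and the critical value lies inside the invariant interval $[-X_+,X_+]$.

The sign of the Schwarzian derivative is that of $2f'f'''-3f''^2$, which equals $-12$ for this map. All these conditions persist under the perturbation in (\ref{quad}). The resulting parameters have $b$ between $-1.6$ and $-1.5$, and so lie between the windows $N$ and $N+1$.

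(c) At a fixed point, (\ref{interval}) and (\ref{reduced}) give
\begin{equation}
T\simeq\frac{V_*}{Q}+\frac{1-r}{\kappa}(v+B),\qquad v\simeq\frac{K\Psi(\xi)}{1-\rho}. \label{T}
\end{equation}
In a window $\Psi(\xi)=\Psi(\xi_c)+o(1)$, and $\Psi(\xi_c)=\log L+O(1)$. This is (\ref{law}). From one window to the next, $v+B$ changes by $o(1)$, while $V_*/Q$ changes by $\Delta+o(1)$ according to (\ref{theta}). This is (\ref{decrement}).

(d) Parametrize the stable states by $\xi$. From (\ref{branch}),
\[
\frac{d\theta}{d\xi}=-\frac{1-\chi}{1-\rho+o(1)},
\]
so that $Q$ increases with $\xi$. Using $v=\xi+\theta-N$ in the first relation of (\ref{T}), we find
\[
(1-\rho)\frac{dT}{d\xi}=-\Delta(1-\chi)+\frac{1-r}{\kappa}(\chi-\rho)+o(1).
\]
The main term increases with $\chi$ and vanishes at $\chi_*$.

(e) The interval $KL/3\le v\le2KL/3$ contains at least $KL/4$ complete pieces $1/5\le\xi\le4/5$, with consecutive values of $N$. On each piece the map (\ref{reduced}) has a slope above $KL/2$. Since $|\rho v|\le KL/12$, the image of a piece extends from below $17KL/60+O(1)$ to above $43KL/60-O(1)$. It therefore covers all the pieces. The orbits which stay in the pieces form a full shift on their labels $N$.
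\end{proof}

\section{Concluding Remarks}

Equation (\ref{Psi}) shows how the vibration produces the alternation. The phase $\xi$ measures the energy with which the drop finally passes the ridge. A larger $\xi$ means that this passage comes later, which gives the term $L\xi$. A very small $\xi$ makes the drop linger on the ridge, which gives the term $-\log\xi$. Periodic dripping with one interval is stable only where the slopes of the two delays nearly cancel. This happens once each time the increasing flow rate removes one vibration from the life of a drop.

By (\ref{decrement}), the decrement is close to $2\pi/\bar\omega$ over the whole range when $\sigma_1$ is large. The measured 48.5~ms then corresponds to a mean frequency of about 21~Hz. For a rough check we take the spring constant and the remnant mass fitted in ref.~\cite{kf}, which in the units used there give $\omega^2=11.4(4.61-m)/m$ on $1.22\le m\le4.61$. The integral is elementary, and $2\pi/\bar\omega\approx2.3$, or about 40~ms. The decrement found numerically in that paper was $2.2$. Its linear spring does not satisfy our assumptions, so this agreement is only indicative.

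Equation (\ref{law}) takes the place of the empirical power law. The volume $QT$ is the sum of $V_*$, which approaches $1-m_0$ exponentially fast in $\gamma/Q$, and a term of order $Q\log(1/Q)$ due to the delay on the ridge. We have not derived the measured exponent $-0.92$. A comparison would require the force $F$ of the actual nozzle.

The theorems concern the model (\ref{model}) in the limit of weak damping, and not the Navier--Stokes equations. Some corrections are only of order $1/L$, so (\ref{width}) should not be expected to be accurate for water. The model gives a rising interval in the last part of each stable state, whereas ref.~\cite{kn} reports it for the stable state as a whole. Finally, the attractors in (b) are small, and the large chaotic sets in (e) are repelling. Whether a large chaotic attractor exists for most flow rates between the windows remains open.

\begin{thebibliography}{99}
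\bibitem{shaw} R. Shaw: \textit{The Dripping Faucet as a Model Chaotic System} (Aerial Press, Santa Cruz, 1984).
\bibitem{sgp} J. C. Sartorelli, W. M. Gon\c{c}alves and R. D. Pinto: Phys. Rev. E \textbf{49} (1994) 3963.
\bibitem{kn} T. Katsuyama and K. Nagata: J. Phys. Soc. Jpn. \textbf{68} (1999) 396.
\bibitem{fik} N. Fuchikami, S. Ishioka and K. Kiyono: J. Phys. Soc. Jpn. \textbf{68} (1999) 1185.
\bibitem{apb} B. Ambravaneswaran, S. D. Phillips and O. A. Basaran: Phys. Rev. Lett. \textbf{85} (2000) 5332.
\bibitem{kf} K. Kiyono and N. Fuchikami: J. Phys. Soc. Jpn. \textbf{68} (1999) 3259.
\bibitem{austin} J. Austin: Phys. Lett. A \textbf{155} (1991) 148.
\bibitem{kkmf} K. Kiyono, T. Katsuyama, T. Masunaga and N. Fuchikami: Phys. Lett. A \textbf{320} (2003) 47; arXiv:nlin/0210003, eq.~(1).
\bibitem{cmr} P. Coullet, L. Mahadevan and C. S. Riera: J. Fluid Mech. \textbf{526} (2005) 1.
\bibitem{cet} J. R. Cary, D. F. Escande and J. L. Tennyson: Phys. Rev. A \textbf{34} (1986) 4256.
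\bibitem{nei} A. I. Neishtadt: Sov. J. Plasma Phys. \textbf{12} (1986) 568.
\bibitem{cs} J. R. Cary and R. T. Skodje: Physica D \textbf{36} (1989) 287.
\bibitem{no} A. Neishtadt and A. Okunev: Nonlinearity \textbf{35} (2022) 4469.
\bibitem{nst} A. I. Neishtadt, V. V. Sidorenko and D. V. Treschev: Chaos \textbf{7} (1997) 2.
\bibitem{fen} N. Fenichel: J. Differential Equations \textbf{31} (1979) 53.
\bibitem{jak} M. V. Jakobson: Commun. Math. Phys. \textbf{81} (1981) 39.
\bibitem{tty} Ph. Thieullen, C. Tresser and L.-S. Young: J. Anal. Math. \textbf{64} (1994) 121.
\bibitem{ms} W. de Melo and S. van Strien: \textit{One-Dimensional Dynamics} (Springer, Berlin, 1993), Chap.~V.
\end{thebibliography}

\end{document}
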